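\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title[On the convergence of Sudler's sine product]{On the convergence of
Sudler's sine product $\prod_{r=1}^{q_n}|2\sin\pi r\alpha|$\\
at arbitrary rotation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Verschueren and Mestel proved that at the golden rotation number the product
$P_N(\alpha)=\prod_{r=1}^N|2\sin\pi r\alpha|$ converges along the Fibonacci
numbers to a constant $c=2.407\ldots$. We determine all irrationals $\alpha$ for
which the subsequence $Q_n=P_{q_n}(\alpha)$, taken along the continued fraction
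denominators, converges. In particular $Q_n$ tends to a positive cycle of least
period $\ell$ if and only if the partial quotients are eventually periodic with
least period $\ell$. More generally, the asymptotics of $Q_n$ determine the tail
of the continued fraction exactly when $\alpha$ is badly approximable. The
proofs rest on an exact recurrence between $Q_n$ and $Q_{n-1}$, valid for every
irrational. It also gives the optimal rate in the theorem of Verschueren and
Mestel, and a Hurwitz-type theorem with best possible constants: every
irrational satisfies $\liminf P_N(\alpha)\le c$ and
$\limsup P_N(\alpha)/N\ge\sqrt5\,c/2\pi$.
\end{abstract}

\maketitle

\emph{MSC 2020:} 11J70, 11J06, 26D05, 41A60

\section{Introduction}

The subject of this paper is Sudler's sine product
\[
P_N(\alpha)=\prod_{r=1}^N|2\sin\pi r\alpha| .
\]
It goes back to Erd\H{o}s and Szekeres \cite{ES} and Sudler \cite{Su}, and it
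occurs in the study of $q$-series \cite{Lu}, Birkhoff sums \cite{KT} and quantum
knot invariants \cite{AB}. For an irrational $\alpha=[a_0;a_1,a_2,\ldots]$ with
convergents $p_n/q_n$, the natural subsequence to examine is
\[
Q_n=Q_n(\alpha)=P_{q_n}(\alpha).
\]
At the golden rotation number $\omega=(\sqrt5-1)/2$ the denominators are the
Fibonacci numbers $q_n=F_{n+1}$, and the main theorem of Verschueren and Mestel
\cite{VM} states that $Q_n(\omega)$ tends to a constant $c=2.407\ldots$.

We answer three questions which this theorem raises. For which rotation numbers
does such convergence take place? How fast is it? And what distinguishes the
constant $c$? All three answers come from one identity, which expresses $Q_n$
exactly in terms of $Q_{n-1}$.

\section{\label{sec:survey}A short survey of earlier results}

We call two irrationals \emph{equivalent} if their continued fractions have a
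common tail. An irrational is \emph{badly approximable} if its partial quotients
are bounded.

\subsection{Convergence and growth of $Q_n$}

Verschueren and Mestel conjectured that, for a quadratic irrational of period
$\ell$, the sequence $Q_n$ approaches a cycle whose period divides $\ell$. This
was proved by Grepstad and Neum\"uller \cite{GN}. Limit functions for shifted
products were then studied by Aistleitner, Technau and Zafeiropoulos \cite{ATZ},
Aistleitner and Borda \cite{AB} and Hauke \cite{Ha1,Ha2}.

Neum\"uller \cite{Ne} showed that, for badly approximable $\alpha$, a subsequence
of $Q_n$ converges provided that the partial quotients on both sides of the index
stabilise. For general $\alpha$ he found the order of magnitude of $Q_n$ in terms
of a weighted sum of discrepancies. He deduced that $Q_n(e)$ is unbounded, so
that a Diophantine condition does not ensure boundedness, as had been suggested
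in \cite{VM}. The convergence theorems just listed all give sufficient
conditions. We know of no earlier converse.

\subsection{The rate of convergence}

For quadratic irrationals, the error term $O(q_n^{-1/2}\log^{3/4}q_n)$ of
\cite{AB} was improved in \cite{Ha1} to $O(q_n^{-2/3}\log^{2/3}q_n)$. These
estimates also cover shifted products. For $Q_n$ itself we obtain the following
expansion.

\begin{thm}\label{thm:rate}
Let $\alpha$ be a quadratic irrational. There are a periodic sequence $C_n>0$
and a real number $\theta$ such that
\[
\log Q_n=\log C_n+\theta\,(q_n\alpha-p_n)-\frac{\pi^2}{12}(q_n\alpha-p_n)^2
+O(q_n^{-3}).
\]
For $\alpha=\omega$ we have $\theta>0$. Thus $|P_{F_n}(\omega)-c|$ is of exact
order $1/F_n$.
\end{thm}

\subsection{Extreme values}

Erd\H{o}s and Szekeres asked whether $\liminf_N P_N(\alpha)=0$ for all $\alpha$.
Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN} showed that this fails at
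$\omega$, and many more counterexamples are now known \cite{ATZ,GH}. Hauke
\cite[Theorem 1]{Ha1} proved that for $\beta=[0;b,b,\ldots]$ with $1\le b\le5$,
\begin{equation}\label{eq:hauke}
\liminf_{N\to\infty}P_N(\beta)=\lim_{n\to\infty}Q_n(\beta),\qquad
\limsup_{N\to\infty}\frac{P_N(\beta)}N
=\frac{\sqrt{b^2+4}}{2\pi}\lim_{n\to\infty}Q_n(\beta).
\end{equation}
For an arbitrary irrational, Lubinsky's work \cite{Lu} implies that the lower
limit is finite and the upper limit is positive (see \cite[\S1]{AB}). We find
the best constants. Write $c_2=\lim Q_n(\sqrt2)$.

\begin{thm}\label{thm:hurwitz}
Every irrational $\alpha$ satisfies
\[
\liminf_{N\to\infty}P_N(\alpha)\le c,\qquad
\limsup_{N\to\infty}\frac{P_N(\alpha)}N\ge\frac{\sqrt5}{2\pi}\,c=0.85\ldots.
\]
More precisely:
\begin{enumerate}
\item $\liminf Q_n(\alpha)$ equals $c$ if $\alpha$ is equivalent to $\omega$,
equals $c_2\in(2.075,2.15)$ if $\alpha$ is equivalent to $\sqrt2$, and is less
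than $2.075$ in all other cases.
\item If $\alpha$ is not equivalent to $\omega$, then
$\limsup P_N(\alpha)/N>0.86$.
\end{enumerate}
\end{thm}

By \eqref{eq:hauke}, both displayed inequalities are equalities at $\omega$, and
$c_2$ is the largest value of $\liminf P_N(\alpha)$ outside the class of
$\omega$. Theorems \ref{thm:rate} and \ref{thm:hurwitz} are proved in Section
\ref{sec:additional}.

\section{Statement of the main results \& outline of the proofs}

Put
\[
W_n=\frac1{q_n}\sum_{m=1}^n(-1)^{n-m}q_m\log a_m .
\]

\begin{thm}\label{thm:main}
Let $\alpha$ be any irrational.
\begin{enumerate}
\item Let $\ell\ge1$. The $\ell$ subsequences $(Q_{\ell m+r})_m$, $0\le r<\ell$,
all converge to finite positive limits if and only if $a_{n+\ell}=a_n$ for all
large $n$. The limits then determine the tail of the continued fraction. In
particular, $Q_n\to c$ if and only if $\alpha$ is equivalent to $\omega$.
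\item $Q_n\to0$ if and only if $W_n\to+\infty$, and $Q_n$ is bounded if and only
if $W_n$ is bounded below. The sequence $Q_n$ never tends to $\infty$.
\end{enumerate}
\end{thm}

Thus $Q_n$ converges exactly when $a_n$ is eventually constant or
$W_n\to+\infty$. The ``if'' in (1) is the theorem of \cite{GN}, and (2) can be
viewed as an explicit form of the estimate in \cite{Ne}. The substance of the
theorem is the converse in (1). It comes from the following rigidity property,
which holds on the largest possible set.

\begin{thm}\label{thm:rigid}
For an irrational $\alpha$ the following are equivalent.
\begin{enumerate}
\item $\alpha$ is badly approximable.
\item Every irrational $\beta$ with $Q_n(\beta)/Q_n(\alpha)\to1$ satisfies
$a_n(\beta)=a_n(\alpha)$ for all large $n$.
\end{enumerate}
\end{thm}

\subsection{Outline of the proofs}

Let $\delta_n=(-1)^n(q_n\alpha-p_n)>0$ and
\[
x_n=\frac{q_{n-1}}{q_n}=[0;a_n,\ldots,a_1],\qquad
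y_n=\frac{\delta_n}{\delta_{n-1}}=[0;a_{n+1},a_{n+2},\ldots].
\]
We work with a slightly corrected logarithm of $Q_n$, namely
\begin{equation}\label{eq:L}
L_n=\log Q_n+\frac12\log\frac{\pi\delta_n}{\sin\pi\delta_n}
=\log Q_n+\frac{\pi^2}{12}\delta_n^2+O(\delta_n^4).
\end{equation}
For $0<x,y<1$ define
\begin{equation}\label{eq:K}
K(x,y)=\sideset{}{'}\sum_{\substack{s,t\ge1\\ s/t\le x}}
\left(y\log\frac{t+sy+1}{t+sy-1}-\log\frac{t+sy+y}{t+sy-y}\right).
\end{equation}
Here $s,t$ are integers, and the dash means that terms with $s/t=x$ have weight
$1/2$. We shall see that the terms are positive and that the sum is at most
$1/12$. Finally let
\[
g(y)=\log\frac{2\pi}{\Gamma(y)},\qquad \Phi(x,y)=g(y)-K(x,y).
\]

\begin{thm}\label{thm:rec}
For every irrational $\alpha$ and every $n\ge2$,
\begin{equation}\label{eq:rec}
L_n+y_nL_{n-1}=\Phi(x_n,y_n).
\end{equation}
\end{thm}

Section \ref{sec:prelim} contains estimates for $K$, and Section \ref{sec:rec}
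proves Theorem \ref{thm:rec}. Section \ref{sec:rigid} shows that two different
bounded two-sided sequences of partial quotients cannot share a bounded solution
of \eqref{eq:rec}. The idea is that the two recurrences give both a lower and an
upper bound for each term of the common solution, and these conflict where the
sequences are furthest apart. Section \ref{sec:proofs} deduces Theorems
\ref{thm:main} and \ref{thm:rigid} by compactness.

\section{\label{sec:prelim}Preliminaries}

\subsection{Notation}

We write $\psi=\Gamma'/\Gamma$ and $\gamma=-\psi(1)$. The function $\psi$ is
increasing and concave, and $g'=-\psi$. The numerical values that we need are
listed in Appendix \ref{app}. Implied constants may depend on the rotation
numbers under discussion. We use the standard facts
\[
q_n\delta_{n-1}+q_{n-1}\delta_n=1,\qquad y_ny_{n-1}<\tfrac12 .
\]
The first gives $q_n\delta_n=y_n/(1+x_ny_n)$ and
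$q_{n-1}\delta_{n-1}=x_n/(1+x_ny_n)$.

\subsection{Inequalities}

Put $k(x,y)=K(x,y)/y$. Expanding the logarithms in \eqref{eq:K} gives
\begin{equation}\label{eq:k}
k(x,y)=\sideset{}{'}\sum_{s/t\le x}\ \sum_{i\ge1}
\frac{2(1-y^{2i})}{(2i+1)(t+sy)^{2i+1}} .
\end{equation}
Only pairs with $1\le s\le t-1$ occur, and the inner sum lies between $0$ and
$2/(3t(t^2-1))$. So the series converges uniformly. It is non-decreasing in $x$,
and it is continuous at every point $(x,y)$ with $x$ irrational.

\begin{lem}\label{lem:k}
For $0<x,y<1$:
\begin{enumerate}
\item $0\le k(x,y)\le(1-y)/3$;
\item $0\le-y\,\partial_yk(x,y)\le1$;
\item $0\le\Phi(x,y)-\log2\pi y\le1$ and $0<y\,\partial_y\Phi(x,y)\le3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p=2i$. The mean of a convex function over the points $s/t$,
$1\le s\le t-1$, is at most its integral over $[0,1]$. (Apply Jensen's
inequality to the order statistics of $t-1$ uniform random variables.) Hence
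\[
\frac1{t-1}\sum_{s=1}^{t-1}\Bigl(1+\frac{sy}t\Bigr)^{-p-1}
\le\int_0^1(1+\sigma y)^{-p-1}d\sigma=\frac1p\sum_{l=0}^{p-1}(1+y)^{-l-1}.
\]
Multiply by $(1-y^p)/(1-y)=\sum_{l<p}y^l$. By Chebyshev's sum inequality the
result is at most $\sum_{l<p}y^l(1+y)^{-l-1}<1$. Therefore
\[
k(x,y)\le(1-y)\sum_{t\ge2}\frac{2(t-1)}{3t(t^2-1)}=\frac{1-y}3 .
\]

(2) With $X=t+sy$, applying $-y\partial_y$ to a term of \eqref{eq:k} gives
\[
\frac{2}{X^{2i+1}}\Bigl(\frac{2i}{2i+1}y^{2i}+(1-y^{2i})\frac{sy}X\Bigr)
\in\Bigl[0,\frac2{t^{2i+1}}\Bigr].
\]
These bounds sum to $\sum_{t\ge2}2/(t(t+1))=1$.

(3) We have $\Phi-\log2\pi y=-\log\Gamma(1+y)-yk$. By convexity of $\log\Gamma$
this is at most $\gamma y$. The function
$y^{-1}\log\Gamma(1+y)=\int_0^1\psi(1+\sigma y)\,d\sigma$ is concave, with value
$0$ and slope $1-\gamma$ at $y=1$. So $-\log\Gamma(1+y)\ge(1-\gamma)y(1-y)$,
which is at least $yk$ by (1). Finally,
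$\partial_y\Phi=-\psi(y)-k-y\partial_yk$ lies between $\gamma-1/3$ and
$1/y+\gamma+1$.
\end{proof}

For an integer $j\ge1$ let
\[
V_j=\frac13\sum_{m\ge1}\frac1{jm(jm+1)},\qquad\text{so that}\quad
V_2=\frac{1-\log2}3<0.1023,\quad V_j<\frac5{9j^2}.
\]

\begin{lem}\label{lem:var}
Let $x=[0;b_1,\ldots,b_r,\xi]$ and $x'=[0;b_1,\ldots,b_r,\xi']$, where $r\ge0$,
the $b_i$ are positive integers, and $\xi,\xi'>j$ are real. Let $q$ be the
denominator of $[0;b_1,\ldots,b_r]$. Then
\[
|k(x,y)-k(x',y)|\le V_j\,q^{-3}.
\]
Also $k(x,y)\le V_j$ whenever $x<1/j$.
\end{lem}

\begin{proof}
Let $p/q$ and $p'/q'$ be the last two convergents of $[0;b_1,\ldots,b_r]$; for
$r=0$ they are $0/1$ and $1/0$. If $s/t$ lies in the closed interval between $x$
and $x'$, then $(s,t)=l(p,q)+m(p',q')$ with integers $m\ge1$ and $l>jm$. In
particular $t\ge lq$. These pairs contribute at most
\[
q^{-3}\sum_{m\ge1}\sum_{l>jm}\frac2{3l(l^2-1)}=V_j\,q^{-3}
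\]
to \eqref{eq:k}. The same count with $r=0$ proves the last assertion.
\end{proof}

\section{\label{sec:rec}The recurrence $L_n+y_nL_{n-1}=\Phi(x_n,y_n)$}

We first write $Q_n$ as an infinite product. The re-indexing below is that of
\cite{VM}, and the product is an exact counterpart of the approximate ones in
\cite{AB,Ha2}. For $x,y>0$ and integers $t\ge1$ put
\[
B_t(x,y)=\begin{cases}
(t+\lfloor tx\rfloor y)(t+\lfloor tx\rfloor y+y)&(tx\notin\Z),\\[2pt]
X\sqrt{X^2-y^2},\ \text{ where }X=t(1+xy)&(tx\in\Z),
\end{cases}
\]
and let
\[
A_T(x,y)=\prod_{t=1}^T\frac{B_t(x,y)}{t^2(1+xy)^2}.
\]

\begin{lem}\label{lem:prod}
Let $q,q'$ be coprime positive integers, and let $\delta,\delta'>0$ satisfy
$q\delta'+q'\delta=1$. Suppose that $q\alpha\equiv\pm\delta$ and
$q'\alpha\equiv\mp\delta'\pmod1$. Then, with $x=q'/q$ and $y=\delta/\delta'$,
\[
P_q(\alpha)\sqrt{\frac{\pi\delta}{\sin\pi\delta}}
=2\pi q\delta\lim_{M\to\infty}A_{Mq}(x,y).
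\]
\end{lem}

\begin{proof}
For $t\in\Z$ let $s_t=\lfloor tx\rfloor+1$ and $\xi_t=t\delta'+s_t\delta$. Then
$\xi_0=\delta$ and $\xi_{t+q}=\xi_t+1$. As $t$ runs through $0,\ldots,q-1$, the
integer $r=s_tq-tq'$ runs through $1,\ldots,q$, and $r\alpha\equiv\pm\xi_t$.
Since $\prod_{t=1}^{q-1}2\sin(\pi t/q)=q$, Euler's product for the sine gives
\[
P_q(\alpha)=2q\sin\pi\delta\prod_{t=1}^{q-1}
\frac{|\sin\pi\xi_t|}{\sin(\pi t/q)}
=2q\sin\pi\delta\,\lim_{M\to\infty}
\prod_{\substack{|t|<Mq\\ q\nmid t}}\Bigl|\frac{q\xi_t}t\Bigr| .
\]
We have $q\delta'=1/(1+xy)$. For $t>0$ with $q\nmid t$, the factors with indices
$t$ and $-t$ therefore multiply to $B_t/(t^2(1+xy)^2)$. The remaining factors of
$A_{Mq}$, with $t=mq$, equal $\sqrt{1-\delta^2/m^2}$. Their product tends to
$\sqrt{\sin(\pi\delta)/\pi\delta}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Write $x=x_n$, $y=y_n$, $\mu=\log(1+xy)$, $T=Mq_n$ and $S=Mq_{n-1}=xT$. All
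$o(1)$ terms refer to $M\to\infty$. Lemma \ref{lem:prod} applies to the pair
$q_n,q_{n-1}$ in either order, and yields
\begin{equation}\label{eq:two}
\begin{aligned}
L_n&=\log2\pi y-\mu+\log A_T(x,y)+o(1),\\
L_{n-1}&=\log2\pi x-\mu+\log A_S(1/x,1/y)+o(1).
\end{aligned}
\end{equation}
Restrict the sum \eqref{eq:K} to $t\le T$ and write it as $y\Sigma_2-\Sigma_1$,
where $\Sigma_2$ collects the first logarithms and $\Sigma_1$ the second.

For fixed $t$, the sum over $s$ in $\Sigma_1$ telescopes to
$\log\bigl(B_t(x,y)/(t(t+y))\bigr)$. The weight $1/2$ produces exactly the
second case in the definition of $B_t$. Thus
\begin{align*}
\Sigma_1&=\log A_T(x,y)+2T\mu+\sum_{t=1}^T\log\frac t{t+y}\\
&=\log A_T(x,y)+2T\mu+\log\Gamma(1+y)-y\log T+o(1).
\end{align*}
For fixed $s\le S$, the sum over $t$ in $\Sigma_2$ telescopes to the logarithm
of $(T+sy)(T+sy+1)/(y^2B_s(1/x,1/y))$. Thus
\[
\Sigma_2=-\log A_S(1/x,1/y)
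+\sum_{s=1}^S\log\frac{(T+sy)(T+sy+1)}{s^2(y+1/x)^2}.
\]
The trapezoidal rule and Stirling's formula give
\begin{align*}
2\sum_{s\le S}\log(T+sy)&=2S\log T+2S\mu-2S+2T\mu/y+\mu+o(1),\\
\sum_{s\le S}\log\Bigl(1+\frac1{T+sy}\Bigr)&=\mu/y+o(1),\\
2\sum_{s\le S}\log\bigl(s(y+1/x)\bigr)&=2S\log T+2S\mu-2S+\log2\pi xT+o(1).
\end{align*}
In $y\Sigma_2-\Sigma_1$ the divergent terms cancel, leaving
\[
K(x,y)=(1+y)\mu-y\log2\pi x-\log\Gamma(1+y)
-\log A_T(x,y)-y\log A_S(1/x,1/y)+o(1).
\]
By \eqref{eq:two}, the right side is $g(y)-L_n-yL_{n-1}+o(1)$.
\end{proof}

\section{\label{sec:rigid}The rigidity of two-sided sequences}

Let $\ba=(a_n)_{n\in\Z}$ be a bounded sequence of positive integers. Put
$x_n=[0;a_n,a_{n-1},\ldots]$ and $y_n=[0;a_{n+1},a_{n+2},\ldots]$. Since
$y_ny_{n-1}<1/2$, the recurrence \eqref{eq:rec} has exactly one bounded solution
on $\Z$, namely
\[
\Lambda_n(\ba)=\Phi(x_n,y_n)-y_n\Phi(x_{n-1},y_{n-1})
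+y_ny_{n-1}\Phi(x_{n-2},y_{n-2})-\cdots .
\]
Each $x_n$ is irrational. Hence $\Lambda_n(\ba)$ is continuous under termwise
convergence of uniformly bounded sequences $\ba$.

\begin{prop}\label{prop:inj}
If $\ba,\ba'$ are bounded and $\Lambda_n(\ba)=\Lambda_n(\ba')$ for all $n\in\Z$,
then $\ba=\ba'$.
\end{prop}

The proof takes up this section. We write $\Lambda_n$ for the common value, and
use primes for quantities attached to $\ba'$.

\subsection{Bounds for the common solution}

Put $u_n=1/y_n=a_{n+1}+y_{n+1}$ and
\[
d_n=|y_n-y_n'|,\qquad \Delta_n=|u_n-u_n'|=\frac{d_n}{y_ny_n'},\qquad
v_n=\sup_y|k(x_n,y)-k(x_n',y)| .
\]
If $a_{n+1}=a_{n+1}'$ then $\Delta_n=d_{n+1}$. Otherwise $\Delta_n=1-d_{n+1}$ or
$\Delta_n\ge1$. In all cases
\begin{equation}\label{eq:Delta}
\Delta_n\ge\min(d_{n+1},1-d_{n+1}).
\end{equation}
In particular, if $d_0>0$ then $d_n>0$ for all $n\le0$.

Let $G(u)=ug(1/u)$. Then $G'(u)=h(1/u)$, where
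\[
h(y)=g(y)+y\psi(y),\qquad
h'(y)=y\psi'(y)=\int_0^\infty e^{-\tau}\frac{\tau/y}{1-e^{-\tau/y}}\,d\tau .
\]
So $h$ is increasing and concave, and $G$ is concave. By convexity of
$\log\Gamma$,
\begin{equation}\label{eq:hlow}
h(y)=\log2\pi y-1+y\psi(1+y)-\log\Gamma(1+y)\ge\log2\pi y-1 .
\end{equation}

Fix $n$ with $d_n>0$, and label the two sequences so that $z=y_n>z'=y_n'$.
Subtract the two recurrences, first as they stand and then after dividing them
by $z$ and $z'$ respectively. This gives
\begin{align}
d_n\Lambda_{n-1}&=g(z)-g(z')-zk(x_n,z)+z'k(x_n',z'),\label{eq:A}\\
\Delta_n\Lambda_n&=G(1/z')-G(1/z)+k(x_n,z)-k(x_n',z').\label{eq:B}
\end{align}
By Lemma \ref{lem:k} we have $0\le k(x,z)\le(1-z)/3$, and $k(x,1/u)$ increases
with $u$ at a rate of at most $1$. Hence \eqref{eq:A} implies
\begin{align}
\Lambda_{n-1}&\ge D(z',d_n),\qquad\text{where }
D(z',d)=\frac{g(z)-g(z')-z(1-z)/3}d,\ \ z=z'+d,\label{eq:A1}\\
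\Lambda_{n-1}&\ge\frac{g(z)-g(z')}{d_n}-\frac{1-z}3-\frac{z'v_n}{d_n}.
\label{eq:A2}
\end{align}
Similarly \eqref{eq:B} implies
\begin{align}
\Lambda_n&\le h(z)+\frac{\min\{v_n,(1-z)/3\}}{\Delta_n},\label{eq:B1}\\
\Lambda_n&\ge h(z')-1\qquad\text{if }\Delta_n\ge1/3\text{ or }x_n\ge x_n'.
\label{eq:B2}
\end{align}

If $0<\eta\le1$ and $h'(\eta)\ge1/(3\Delta_n)$, then \eqref{eq:B1} and the
concavity of $h$ give $\Lambda_n\le h(\eta)+h'(\eta)(1-\eta)$. Taking
$\eta=1,\frac12,\frac13$ we find
\begin{equation}\label{eq:U}
\Lambda_n<1.27\ \text{ if }\Delta_n\ge\tfrac14,\qquad
\Lambda_n<1.52\ \text{ if }\Delta_n\ge\tfrac17,\qquad
\Lambda_n<2.06\ \text{ if }\Delta_n\ge\tfrac1{10}.
\end{equation}

We also need three properties of $D$. Note that $\psi'\ge\pi^2/6>2/3$ on
$(0,1]$.
\begin{enumerate}
\item[(D1)] $D$ decreases in $z'$ for $z'\le1/2$. Indeed
$d\,\partial_{z'}D=\psi(z')-\psi(z)+(2z-1)/3$, and $2z-1\le2d$.
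\item[(D2)] For fixed $z'$, the minimum of $D$ over an interval of values of $d$
is attained at an endpoint, because $d\cdot D(z',d)$ is concave in $d$.
\item[(D3)] For $d\ge1/2$ we have
$D(z',d)\ge D(1-d,d)=d^{-1}\log\Gamma(1-d)=:D_1(d)$, by (D1). The function $D_1$
is increasing, by convexity of $\log\Gamma$.
\end{enumerate}

\subsection{The distance $d_n$ is at most $9/10$}

Suppose not. After shifting and relabelling we have $y_0-y_0'=1-\epsilon$ with
$\epsilon<1/10$. Put $M=\Lambda_{-1}$. By \eqref{eq:A1} and (D3),
$M\ge(1-\epsilon)^{-1}\log\Gamma(\epsilon)$. Since $D_1(9/10)>5/2$ and
$\log\Gamma(\epsilon)\ge\log(1/\epsilon)-\gamma\epsilon$, we get
\[
M>5/2,\qquad\epsilon\ge e^{-M}.
\]
We follow the two sequences backwards for three steps.

By \eqref{eq:U}, $\Delta_{-1}<1/10$. This forces $a_0'=a_0+1$ and
$u_{-1}'=u_{-1}+\epsilon$. Put $w=u_{-1}'$, so that $w>2$ and $u_{-1}>1.9$. By
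concavity $h(1/1.9)\le h(\frac12)+h'(\frac12)/38<1/2$. So \eqref{eq:B1} gives
$v_{-1}\ge2\epsilon\ge2e^{-M}$. On the other hand, Lemma \ref{lem:var} gives
$v_{-1}<5/(9i^2)$, where $i=\min(a_{-1},a_{-1}')$. Let $u$ be the smaller and $U$
the larger of $u_{-2},u_{-2}'$. We have shown that
\begin{equation}\label{eq:usmall}
u<i+1<\sqrt{5/18}\,e^{M/2}+1<e^{M/2}.
\end{equation}

The recurrence for $\ba'$ gives
\begin{equation}\label{eq:neg}
\Lambda_{-2}=w\bigl(\Phi(x_{-1}',1/w)-M\bigr)\le-w\bigl(M-g(\tfrac12)\bigr)
\le\log4\pi-2M<0 .
\end{equation}
We claim that \eqref{eq:B2} applies at $n=-2$. If $a_{-1}\ne a_{-1}'$, then
$\Delta_{-2}\ge1-d_{-1}>9/10$, as required. Suppose that $a_{-1}=a_{-1}'$. We
have $y_{-1}>y_{-1}'$ and
\[
\Phi(x_{-1},y_{-1})-\Phi(x_{-1}',y_{-1}')=d_{-1}\Lambda_{-2}<0 .
\]
As $\Phi$ is increasing in $y$ and non-increasing in $x$, it follows that
$x_{-1}>x_{-1}'$. Hence $x_{-2}<x_{-2}'$ and $y_{-2}<y_{-2}'$. This is the second
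condition in \eqref{eq:B2}, with the labels exchanged, and the claim is proved.

By \eqref{eq:hlow} we now have $\Lambda_{-2}\ge\log(2\pi/U)-2$. Together with
\eqref{eq:neg} and \eqref{eq:usmall} this gives
\[
U\ge\tfrac12e^{2M-2}>2e^{M/2}>2u .
\]
Therefore $d_{-2}>1/(2u)>1/(uw)$. Also $1-d_{-2}>(u-1)/u\ge1/(uw)$, since
$u-1\ge\min(y_{-1},y_{-1}')=1/w$. By \eqref{eq:Delta} and \eqref{eq:B1},
\[
\Lambda_{-3}\le h(1)+uw/3<u\,(1.27+w/3).
\]
But the recurrence, Lemma \ref{lem:k}(3), \eqref{eq:usmall} and \eqref{eq:neg}
give
\[
\Lambda_{-3}\ge u\bigl(\log(2\pi/u)-\Lambda_{-2}\bigr)
\ge u\bigl(1.27-M/2+w(M-1.27)\bigr).
\]
Hence $w(M-1.61)<M/2$. This is false for $w>2$ and $M>5/2$.

\subsection{The largest distance is less than $1/7$}

Assume from now on that $\ba\ne\ba'$, so that $d=\sup_nd_n\in(0,9/10]$. Replacing
the pair by a termwise limit of its shifts, we may assume that $d_0=d$. Label the
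sequences so that $z=y_0>z'=y_0'$.

If $a_1=a_1'$, then $d_1=\Delta_0>d$, which is impossible. Thus $a_1<a_1'$ and
$\Delta_0\ge1-d$, and so
\begin{equation}\label{eq:zz}
z'<\frac12,\qquad z'(z'+d)=zz'\le\frac d{1-d}.
\end{equation}
We also have
\begin{equation}\label{eq:prev}
\Delta_{-1}\ge\min(d,1-d),\qquad\max(y_{-1},y_{-1}')\le\frac1{1+z'} .
\end{equation}

Suppose that $d\ge1/7$. The table below compares the lower bound for
$\Lambda_{-1}$ from \eqref{eq:A1} and (D1)--(D3) with an upper bound. The first
four rows cover the case $z'\le2/5$, and their upper bounds come from
\eqref{eq:U}.

The last two rows cover the case $z'>2/5$, in which $d<3/5$. If also $d\le1/4$,
then \eqref{eq:zz} forces $d>0.19$ and $z'<7/15$. In both rows
$1/(3\Delta_{-1})\le1/0.57<h'(5/7)$. So the function
$h(y)+(1-y)/(3\Delta_{-1})$ is increasing for $y\le5/7$, and \eqref{eq:B1} and
\eqref{eq:prev} give $\Lambda_{-1}\le h(5/7)+2/(21\Delta_{-1})$.
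\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l|c}
z'&d&\text{lower bound for }\Lambda_{-1}&\text{upper bound}\\ \hline
(0,\frac25]&[\frac17,\frac14]&
\min\{D(\frac25,\frac17),D(\frac25,\frac14)\}>1.54&1.52\\
(0,\frac25]&[\frac14,\frac34]&
\min\{D(\frac25,\frac14),D_1(\frac35)\}>1.32&1.27\\
(0,\frac25]&[\frac34,\frac67]&D_1(\frac34)>1.71&1.52\\
(0,\frac25]&[\frac67,\frac9{10}]&D_1(\frac67)>2.19&2.06\\
(\frac25,\frac7{15})&[0.19,\frac14]&
\min\{D(\frac7{15},0.19),D(\frac7{15},\frac14)\}>1.30&1.26\\
(\frac25,\frac12)&[\frac14,\frac35)&
\min\{D(\frac12,\frac14),D_1(\frac12)\}>1.144&1.133
\end{array}
\]
Every row is contradictory. Hence $d<1/7$.

\subsection{End of the proof of Proposition \ref{prop:inj}}

Put $R=1/d>7$. Let $j$ be the least value of $\min(a_{n+1},a_{n+1}')$ over all
$n$ with $a_{n+1}\ne a_{n+1}'$. At an index where it is attained we have
$\min(u_n,u_n')<j+1$ and $\Delta_n\ge1-d$. Hence
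\[
d\ge d_n\ge\frac1{j+1}-\frac1{j+2-d}>\frac{1-d}{(j+1)(j+2)} .
\]
Thus $R<j^2+3j+3$. It follows that $j\ge2$, that $z'<1/3$, and that
\[
V_jR\le\min(0.103R,\,4/3).
\]
(For the bound $4/3$, use $13V_2<4/3$ when $j=2$, and $V_j<5/(9j^2)$ when
$j\ge3$.) By Lemma \ref{lem:var}, $v_n\le V_j$ for every $n$.

Combine \eqref{eq:A2} at $n=0$ with \eqref{eq:B1} at $n=-1$, using
\eqref{eq:prev}. We obtain
\[
\frac{g(z)-g(z')}d\le h\Bigl(\frac1{1+z'}\Bigr)+\frac{1-z'}3+(1+z')V_jR
\le h\Bigl(\frac1{1+z'}\Bigr)+z'+\frac13+V_jR .
\]
For $y=1/u\in[3/4,1]$, the derivative of $h(1/u)$ with respect to $u$ is
$-y^3\psi'(y)\le-y-y^3\psi'(2)<-1$. Hence $h(1/(1+z'))+z'\le h(1)$, and
$h(1)+1/3<1.6$.

Now let $\bar z=(z+z')/2<0.41$. By concavity of $\psi$, the left side above is at
least $-\psi(\bar z)=1/\bar z-\psi(1+\bar z)>1/\bar z$. By \eqref{eq:zz},
\[
\bar z^2=zz'+\frac{d^2}4\le\frac1{R-1}+\frac1{4R^2}\le\frac1{R-5/4}.
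\]
Altogether
\[
\sqrt{R-5/4}\le1.6+\min(0.103R,\,4/3).
\]
This fails for $R\ge13$. It also fails on $[7,13]$, since the concave function
$\sqrt{R-5/4}-1.6-0.103R$ is positive at both endpoints. The proposition is
proved.\qed

\section{\label{sec:proofs}The convergence of $Q_n$: proofs of the main results}

\subsection{Two comparison lemmas}

\begin{lem}\label{lem:tail}
Let $\alpha$ be irrational. Let $(a_n')$ be a one-sided or two-sided sequence of
positive integers with $a_n'=a_n$ for all large $n$, and let $L_n'$ satisfy the
corresponding recurrence \eqref{eq:rec} for all large $n$. Then for some real
$\theta$,
\[
L_n-L_n'=\theta\,(q_n\alpha-p_n)+O(q_n^{-3}).
\]
\end{lem}

\begin{proof}
Put $\theta_n=(-1)^n(L_n-L_n')/\delta_n$. For large $n$ we have $y_n'=y_n$, and
subtracting the recurrences gives
\begin{equation}\label{eq:theta}
\theta_n-\theta_{n-1}=(-1)^n\,\frac{k(x_n',y_n)-k(x_n,y_n)}{\delta_{n-1}} .
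\end{equation}
For a fixed large $n_0$, both $x_n$ and $x_n'$ begin with the partial quotients
$a_n,\ldots,a_{n_0+1}$. The denominator of this block is at least
$q_n/(2q_{n_0})$. By Lemma \ref{lem:var}, the right side of \eqref{eq:theta} is
$O(q_n^{-2})$. Hence $\theta_n=\theta+O(q_n^{-2})$.
\end{proof}

By Lemma \ref{lem:k}(3), $\Phi(x_n,y_n)=-\log a_{n+1}+O(1)$. Since
$y_ny_{n-1}<1/2$, the recurrence shows that $L_n$ is bounded if and only if
$\alpha$ is badly approximable.

\begin{lem}\label{lem:conv}
Let $\alpha$ be badly approximable, let $\beta$ be irrational, and let
$\ell\ge0$. If $L_{n+\ell}(\beta)-L_n(\alpha)\to0$, then
$a_{n+\ell}(\beta)=a_n(\alpha)$ for all large $n$.
\end{lem}

\begin{proof}
The sequence $L_n(\beta)$ is bounded, so $\beta$ is badly approximable too.
Suppose that $a_{n_i+\ell}(\beta)\ne a_{n_i}(\alpha)$ with $n_i\to\infty$. Pass
to a subsequence along which $a_{n_i+n}(\alpha)$, $a_{n_i+n+\ell}(\beta)$ and
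$L_{n_i+n}(\alpha)$ converge for every $n\in\Z$. (Two-sided limits of this kind
were used in \cite{Ne}.) The first two limits are bounded sequences with
$\ba\ne\ba'$. Since $\Phi$ is continuous at irrational $x$, the third limit is a
bounded solution of both recurrences. This contradicts Proposition
\ref{prop:inj}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

That (1) implies (2) follows from Lemma \ref{lem:conv} and \eqref{eq:L}.

Suppose now that the partial quotients of $\alpha$ are unbounded. Let $m>2$ be an
index at which $a=a_m$ exceeds all of $a_1,\ldots,a_{m-1}$. Obtain $\alpha'$ from
$\alpha$ by replacing $a_m$ with $a+1$, and put $E_n=L_n(\alpha')-L_n(\alpha)$.
For $n\ge2$,
\[
E_n+y_n'E_{n-1}=\Phi(x_n',y_n')-\Phi(x_n,y_n)-(y_n'-y_n)L_{n-1}(\alpha).
\]
For $n<m$ we have $x_n'=x_n$, $|y_n'-y_n|\le a^{-2}$ and $y_n,y_n'\ge1/(a+2)$,
and the recurrence gives $L_{n-1}(\alpha)=O(\log a)$. By Lemma \ref{lem:k}(3),
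the right side is $O(1/a)$. For $n\ge m$ we have $y_n'=y_n$, and the right side
is at most $V_a$ in modulus by Lemma \ref{lem:var}. Also $E_1\to0$ as
$m\to\infty$, by continuity. It follows that $\sup_{n\ge1}|E_n|\to0$ as
$m\to\infty$ through such indices.

We can therefore construct $\alpha_0=\alpha,\alpha_1,\alpha_2,\ldots$ by changing
one partial quotient at a time, at strictly increasing positions, so that
$\sup_{n\ge1}|L_n(\alpha_{i+1})-L_n(\alpha_i)|<2^{-i}$. The limit $\beta$ differs
from $\alpha$ in infinitely many partial quotients, and
$|L_n(\beta)-L_n(\alpha_i)|\le2^{1-i}$ for all $n$ and $i$. By Lemma
\ref{lem:tail}, $L_n(\alpha_i)-L_n(\alpha)\to0$ for each $i$. Hence
$Q_n(\beta)/Q_n(\alpha)\to1$, and (2) fails.\qed

\subsection{Proof of Theorem \ref{thm:main}}

(1) Suppose that the $\ell$ limits exist and are finite and positive. Then $L_n$
is bounded and $L_{n+\ell}-L_n\to0$. Lemma \ref{lem:conv} with $\beta=\alpha$
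gives $a_{n+\ell}=a_n$ for all large $n$.

Conversely, suppose that $a_{n+\ell}=a_n$ for all large $n$. Let $\ba$ be the
two-sided periodic sequence with this tail. Then $\Lambda_n(\ba)$ has period
$\ell$, and $L_n-\Lambda_n(\ba)\to0$ by Lemma \ref{lem:tail}. So the limits exist
and depend only on $\ba$. They determine $\ba$ by Proposition \ref{prop:inj}.

(2) Divide \eqref{eq:rec} by $\delta_n$ to get
$L_n/\delta_n+L_{n-1}/\delta_{n-1}=\Phi(x_n,y_n)/\delta_n$. Since
$1/\delta_n=q_{n+1}+y_{n+1}q_n$ and $q_n\log a_{n+1}\le q_{n+1}$, the right side
is $-q_{n+1}\log a_{n+1}+O(q_{n+1})$. Summing with alternating signs gives
\[
\log Q_n=-q_{n+1}\delta_nW_{n+1}+O(1).
\]
As $1/2<q_{n+1}\delta_n<1$, both criteria follow. Finally, \eqref{eq:rec} implies
\begin{equation}\label{eq:min}
\min(L_n,L_{n-1})\le\frac{g(y_n)}{1+y_n}\le\log2\pi,
\end{equation}
so $Q_n$ cannot tend to $\infty$.\qed

\section{\label{sec:additional}Two further results}

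\subsection{The rate of convergence}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\ba$ be the two-sided periodic sequence with the same tail as $\alpha$. The
expansion, with $C_n=\exp\Lambda_n(\ba)$, follows from Lemma \ref{lem:tail} and
\eqref{eq:L}.

For $\alpha=\omega$ the sequence $\Lambda_n$ is constant, and we obtain the
absolutely convergent formula
\begin{equation}\label{eq:c}
c^{1+\omega}=\frac{2\pi}{\Gamma(\omega)}\,e^{-K(\omega,\omega)} .
\end{equation}
Here $x_n=F_n/F_{n+1}$ is below $\omega$ for even $n$ and above it for odd $n$.
Since $K$ is monotone in $x$, the quantity $L_n+\omega L_{n-1}$ is an upper bound
for $(1+\omega)\log c$ when $n$ is even, and a lower bound when $n$ is odd. The
cases $n=4,5$ give $2.40<c<2.41$.

For the same reason, \eqref{eq:theta} with $x_n'=\omega$ shows that
$\theta_n\ge\theta_{n-1}$ for $n\ge2$. Finally
$L_2>\log P_2(\omega)>\log2.5>\log c$. Hence $\theta\ge\theta_2>0$.
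\end{proof}

\subsection{The extremality of the golden rotation number}

\begin{proof}[Proof of Theorem \ref{thm:hurwitz}]
(1) By the proof of Theorem \ref{thm:main}(1), $Q_n\to c$ on the class of
$\omega$ and $Q_n\to c_2$ on the class of $\sigma=\sqrt2-1$, where
$\sqrt2\log c_2=\Phi(\sigma,\sigma)$. Lemma \ref{lem:var} gives
$0\le K(\sigma,\sigma)\le\sigma V_2$, and so $0.731<\log c_2<0.762$. In
particular $2.075<c_2<2.15$.

For any other $\alpha$ we have $y_n\le7/18$ infinitely often. This is clear if
$a_n\ge3$ infinitely often. Otherwise $y_n\le3/4$ for all large $n$, and the
block $(a_{n+1},a_{n+2})=(2,1)$ occurs infinitely often, which gives
$y_n\le1/(2+4/7)$. The function $g(y)/(1+y)$ increases on $(0,1/2]$, because
$g'>1.9>g$ there. By \eqref{eq:min},
\[
\liminf L_n\le\tfrac{18}{25}\,g\bigl(\tfrac7{18}\bigr)<0.729<\log2.075 .
\]

(2) Put $H_n=L_n-\log(2\pi q_n\delta_n)$. Since
$P_{q_n-1}=Q_n/(2\sin\pi\delta_n)$, we have
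$\log(P_{q_n-1}/q_n)=H_n+o(1)$. With $x=x_n$ and $y=y_n$, the recurrence and
Lemma \ref{lem:k}(3) give
\[
H_n+yH_{n-1}\ge(1+y)\log(1+xy)-y\log2\pi x .
\]
The right side decreases in $x$ on $(0,1)$.

If $\alpha$ is not equivalent to $\omega$, then $x_n\le3/7$ infinitely often.
Indeed, either $a_n\ge3$ infinitely often, or $x_{n-1}\ge1/3$ for all large $n$
and $a_n=2$ infinitely often. For such $n$, using $\log(6\pi/7)<1$,
\[
\max(H_n,H_{n-1})\ge\log\Bigl(1+\frac{3y}7\Bigr)-\frac y{1+y}>-0.15>\log0.86 .
\]
Here the middle expression has its minimum $-0.1498\ldots$ at
$y=(\sqrt{57}-3)/6$. This proves (2).

If $\alpha$ is equivalent to $\omega$, then $q_n\delta_n\to1/\sqrt5$, and so
$P_{q_n-1}/q_n\to\sqrt5\,c/2\pi<0.86$. Together with (1) and (2), this gives the
two displayed inequalities of the theorem.
\end{proof}

\section{Conclusion}

The recurrence \eqref{eq:rec} settles the convergence of $Q_n$ at every
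irrational. In the quadratic case it shows that the least period of the limit
cycle equals that of the continued fraction, where \cite{VM} predicted a divisor.
It also identifies $c$ as an extremal constant, given explicitly by
\eqref{eq:c}.

Some questions remain. Theorem \ref{thm:hurwitz} finds the two largest values of
$\liminf Q_n(\alpha)$, and one may ask how far the analogy with the Lagrange
spectrum extends below them. We do not know whether $\theta$ in Theorem
\ref{thm:rate} can vanish for some quadratic irrational. Lastly, our results do
not describe the set of $\alpha$ with $\liminf P_N(\alpha)>0$, studied in
\cite{Ha2,GH}. A version of \eqref{eq:rec} for shifted products might help with
that problem.

\appendix

\section{\label{app}Numerical values}

The numerical inequalities in the text can be checked from the following values,
rounded to four decimal places.
\[
\renewcommand{\arraystretch}{1.3}
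\begin{array}{c|c@{\qquad}c|c@{\qquad}c|c}
y&\log\Gamma(y)&y&\log\Gamma(y)&y&\log\Gamma(y)\\ \hline
1/10&2.2527&2/5&0.7967&13/20&0.3256\\
1/7&1.8792&\sqrt2-1&0.7610&197/300&0.3165\\
1/4&1.2880&7/15&0.6407&5/7&0.2437\\
1/3&0.9854&1/2&0.5724&43/60&0.2409\\
7/18&0.8256&19/35&0.4925&3/4&0.2033
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
y&1/3&1/2&5/7&1\\ \hline
h(y)&-0.1916&0.2838&0.7512&1.2607\\
h'(y)&3.3652&2.4674&1.9605&1.6449
\end{array}
\]
We also used $\log2\pi=1.8379$, $g(\frac12)=1.2655$, $\psi(\frac12)=-1.9635$,
$\psi'(2)=0.6449$, and the fact that $\psi<0$ on $(0,1.46]$. At the golden
rotation number, $P_2=2.5183$, $P_3=2.2286$, $P_5=2.4820$ and $P_8=2.3458$.

\end{document}
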